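\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{Theorem}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{remark}
\newtheorem*{rmq}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\CH}{\mathcal H}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CT}{\mathcal T}
\newcommand{\CX}{\mathcal X}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\Fm}{\mathfrak m}
\newcommand{\Fc}{\mathfrak c}
\newcommand{\Fb}{\mathfrak b}
\newcommand{\SL}{\mathrm{SL}_2(\R)}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Map}{Map}
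\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Counting arcs uniformly in the type, the metric and the subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count arcs of a given type in a compact surface with a power saving error term which is uniform in the type and in the metric, and which depends on the acting subgroup of the mapping class group only through its indices and its spectral gap. The subgroup may have infinite index. The count is deduced from an effective convergence of measures on geodesic currents, valid in the optimal range.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with $r\geq1$ boundary components and negative Euler characteristic, other than a pair of pants. Put $d=6g-6+2r$ and let $\ell$ be the length for a fixed hyperbolic metric with geodesic boundary. Mirzakhani \cite{Mir1,Mir2} showed that the number of curves of length at most $L$ in an orbit of $\Map=\Map(\Sigma)$ is asymptotic to a multiple of $L^d$. Erlandsson and Souto \cite{ES} turned this into a convergence of measures on geodesic currents, and Bell \cite{Bell} proved the analogous count for arcs.

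Trin \cite{Trin} brought these two developments together. A weighted multiarc $\alpha$ doubles to a current $\widehat\alpha\in\CC(D\Sigma)$ on the double of $\Sigma$, and so does a measured lamination. Let $\widehat\Fm$ be the image under doubling of the Thurston measure $\Fm$ on $\ML(\Sigma)$. She proved that if $\Gamma<\Map$ has finite index, then the measures
\[
\nu^\Gamma_{\alpha_0,L}=\frac1{L^d}\sum_{\alpha\in\Gamma\cdot\alpha_0}\delta_{\frac1L\widehat\alpha}
\]
converge to a positive multiple of $\widehat\Fm$ as $L\to\infty$.

In these results the type, the metric and the group are fixed, and there is no rate. On closed surfaces, power saving errors were obtained by Eskin, Mirzakhani and Mohammadi \cite{EMM} for simple curves and by Arana-Herrera \cite{AH} for filling curves, with constants depending on the type and the metric. For simple curves, He \cite{He} has lower bounds which are uniform over nonpositively curved metrics. Our aim is a rate in Trin's theorem which allows the type, the metric and the group to vary at the same time.

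We measure the size of a type, and the distance between two currents, by
\[
\|\alpha\|=\min_{\phi\in\Map}\ell(\phi\alpha),\qquad
\dist(\mu,\mu')=\sup_{\beta\in\CC(D\Sigma)\setminus0}\frac{|i(\mu,\beta)-i(\mu',\beta)|}{\ell(\beta)}.
\]
The norm $\|f\|_\Lip$ is the sum of $\sup|f|$ and the Lipschitz constant of $f$. Fix a finite generating set $S$ of $\Map$. For a unitary representation $\rho$, let $\gap(\rho)$ be the supremum of the $\theta$ such that $\sum_{s\in S}\|\rho(s)x-x\|^2\geq\theta\|x\|^2$ for all $x$ orthogonal to the invariant vectors. Put $\gap(\Gamma)=\gap(\ell^2(\Map/\Gamma))$. This is positive if $\Gamma$ has finite index, and also if its Schreier graph is non-amenable. Finally, let
\[
j=[\Stab(\alpha_0):\Gamma\cap\Stab(\alpha_0)],\qquad
\Fc(\alpha_0)=\frac{\Fm\big(\{i(\alpha_0,\cdot)\leq1\}/\Stab(\alpha_0)\big)}{\Fb},\qquad
\Fc^\Gamma(\alpha_0)=\frac{j\,\Fc(\alpha_0)}{[\Map:\Gamma]},
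\]
where $\Fb$ is the Masur--Veech volume, normalized in Section 4. The index $j$ is finite if $\Gamma$ has finite index or if $\alpha_0$ fills. Here is our main result.

\begin{named}{Theorem \ref{Main}}
For every $\theta>0$ there are $C,\kappa>0$, depending only on $\Sigma$ and $\theta$, with the following property. Let $\Gamma<\Map$ satisfy $\gap(\Gamma)\geq\theta$ and let $\alpha_0$ be a weighted multiarc with $j<\infty$. Then for all $L>0$ and all Lipschitz functions $f$ on $\CC(D\Sigma)$ supported in $\{\ell\leq1\}$,
\begin{equation}\label{eq:main}
\Big|\int f\,d\nu^\Gamma_{\alpha_0,L}-\Fc^\Gamma(\alpha_0)\int f\,d\widehat\Fm\Big|
\leq C\sqrt j\;\Fc(\alpha_0)\,\|f\|_\Lip\Big(\frac{\|\alpha_0\|}L\Big)^{\kappa}.
\end{equation}
\end{named}

\begin{rmq}
The range is optimal. Let $\Gamma$ have finite index and let $(\alpha_n,L_n)$ be any sequence. Then $\nu^\Gamma_{\alpha_n,L_n}/\Fc^\Gamma(\alpha_n)\to\widehat\Fm$ \emph{if and only if} $L_n/\|\alpha_n\|\to\infty$. Sufficiency follows from \eqref{eq:main}, by rescaling and by density of Lipschitz functions. For necessity, note that $\nu^\Gamma_{\alpha_n,L_n}$ gives no mass to $\{\ell<2\|\alpha_n\|/L_n\}$. Constant sequences give Trin's theorem.
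\end{rmq}

The resulting count is also uniform in the way arcs are measured.

\begin{named}{Theorem \ref{Count}}
Let $\theta,\Gamma,\alpha_0$ be as above. Let $\beta\in\CC(D\Sigma)$ be such that $F(\alpha)=\frac12i(\widehat\alpha,\beta)$ is positive on $\ML(\Sigma)\setminus0$. Then for all $L\geq\|\alpha_0\|\ell(\beta)$,
\begin{equation}\label{eq:count}
\bigg|\frac{\#\{\alpha\in\Gamma\cdot\alpha_0\mid F(\alpha)\leq L\}}{L^d\,\Fm(\{F\leq1\})}-\Fc^\Gamma(\alpha_0)\bigg|
\leq C\sqrt j\;\Fc(\alpha_0)\Big(\frac{\|\alpha_0\|\,\ell(\beta)}L\Big)^{\kappa},
\end{equation}
where $C,\kappa>0$ depend only on $\Sigma$ and $\theta$.
\end{named}

One can take for $F$ the intersection with any filling current of $\Sigma$, or the length for any hyperbolic metric with geodesic boundary, however degenerate. By \cite[Corollary B]{MGT}, any Riemannian metric is allowed as well. If $\Gamma$ has finite index, the relative error is at most $C[\Map:\Gamma](\|\alpha_0\|\ell(\beta)/L)^\kappa$. If it has infinite index, we get an upper bound with exponent less than $d$. When $g\geq2$, property (T) gives one $\theta$ for all subgroups containing the kernel of $\Map\to\mathrm{Sp}_{2g}(\Z)$. The asymptotic formula therefore holds for the level $N$ subgroups, uniformly for $N$ up to a power of $L/(\|\alpha_0\|\ell(\beta))$.

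We do not determine the best exponent $\kappa$. We also leave aside the cases $j=\infty$ and $\gap(\Gamma)=0$.

\medskip
Section 2 shows that an arc $\alpha$ lies within $O(\|\alpha\|)$ of a lamination. It uses Bell's curve associated with an arc, and a smoothing of crossings in the spirit of \cite{ES16}. Section 3 proves a non-divergence estimate which is uniform in the type, by adapting the covering argument of Minsky and Weiss \cite{MW}. Section 4 passes a spectral gap from $\Map$ to the Teichm\"uller flow. This is an analogue of Brooks' theorem \cite{Bro}; for related results on that flow see \cite{AG,Mag}. Section 5 proves Theorem \ref{Main} by Mirzakhani's unfolding and Margulis' thickening, the latter as in \cite{EMM,AH}. The formula for $\Fc(\alpha_0)$ has the same shape as those for curves and filling currents in \cite{ES,RS}. Theorem \ref{Count} is proved in Section 6.

\section{Geodesic currents and measured laminations}

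\subsection{Background}

Curves are non-peripheral closed geodesics, not necessarily simple, and arcs are orthogeodesics. We allow a weighted multiarc to have closed components, so the theorems apply to curves too. A \emph{multicurve} is a nonzero weighted multiarc all of whose components are closed. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\Sigma$ with its fixed auxiliary data and, from Section 4 on, on $\theta$. Any further dependence is mentioned.

On $\CC(D\Sigma)$ the intersection form is continuous and bilinear, $\ell$ is the intersection with the Liouville current, weighted closed geodesics are dense, and $\{\ell\leq1\}$ is compact \cite{Bon}. A current is determined by its intersection numbers \cite{Otal}. Hence $\dist$ induces the usual topology, $\ell$ is Lipschitz, and $i(\mu,\nu)\lesssim\ell(\mu)\ell(\nu)$. In particular $i(\mu,\mu)\lesssim\|\mu\|^2$ for every multicurve $\mu$.

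We write $\cup$ for the sum of currents. Let $\CX$ be the set of finite sums of multicurves and measured laminations of $\Sigma$. Cutting a weighted closed geodesic $\beta$ of $D\Sigma$ along $\partial\Sigma$, folding, and halving the weights gives a weighted multiarc $\beta^\flat$, possibly zero. It satisfies $\ell(\beta^\flat)\leq\ell(\beta)/2$ and $i(\widehat\mu,\beta)=2i(\mu,\beta^\flat)$ for $\mu\in\CX$. We omit hats inside $\dist$. Then
\begin{equation}\label{eq:dist}
\dist(\mu,\mu')=\sup_b\frac{|i(\mu,b)-i(\mu',b)|}{\ell(b)}\qquad(\mu,\mu'\in\CX),
\end{equation}
where $b$ runs over the arcs and curves of $\Sigma$.

\subsection{Closing up arcs}

An arc $a$ is a seam of an immersed geodesic pair of pants, two cuffs of which are the boundary components at the ends of $a$ \cite{Bell,Trin}. The third cuff $I(a)$ is not peripheral, since otherwise the pair of pants would cover $\Sigma$. Let $\bar\alpha$ be the multicurve obtained from $\alpha$ by replacing each arc $a$ with $\frac12I(a)$. The map $\alpha\mapsto\bar\alpha$ is equivariant.

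\begin{lem}\label{lem:close}
Let $\alpha$ be a weighted multiarc, $\mu$ a multicurve and $\lambda\in\ML(\Sigma)$. Then
\[
\dist(\alpha,\bar\alpha)\lesssim\|\alpha\|,\qquad \|\bar\alpha\|\lesssim\|\alpha\|,\qquad
|i(\alpha,\mu)-i(\bar\alpha,\mu)|\lesssim\|\alpha\|\|\mu\|,\qquad i(\alpha,\lambda)=i(\bar\alpha,\lambda).
\]
\end{lem}

\begin{proof}
The pair of pants is made of two right-angled hexagons, in each of which $a$ is opposite to half of $I(a)$. The other four sides have bounded length by the hexagon formula, because two cuffs have bounded length and no cuff is shorter than the systole. If $\beta$ is a closed geodesic of $D\Sigma$, only $O(\ell(\beta))$ of its lifts meet these four sides of a lifted hexagon. Any other lift crosses both remaining sides or neither. Hence $\dist(a,\frac12I(a))\lesssim1$. The total weight of $\alpha$ is $O(\|\alpha\|)$, so the first bound follows, and the second follows from it.

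For the third, choose $\phi$ with $\ell(\phi\mu)=\|\mu\|$ and test the first bound for $\phi\alpha$ against $\widehat{\phi\mu}$. Finally, $\lambda=\lim t_nc_n$ with $c_n$ simple curves and $t_n\to0$. Since $\|c_n\|\lesssim1$, the third bound gives the equality.
\end{proof}

\subsection{Linear coordinates}

Fix a maximal system $\CT$ of disjoint simple arcs. It cuts $\Sigma$ into hexagons, which we regard as triangles whose \emph{corners} are the sides on $\partial\Sigma$. A vector $x\in\R^\CT$ gives each corner the weight $\frac12(x_e+x_{e'}-x_{e''})$, where $e,e'$ are the adjacent sides and $e''$ the opposite one. Vectors with nonnegative corner weights are the normal coordinates $(i(\cdot,e))_{e\in\CT}$ of measured laminations together with weighted peripheral curves. The peripheral curve $p_k$ has weight $1$ at the corners on the $k$-th boundary component and $0$ elsewhere. So we can identify
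\[
\ML(\Sigma)=V:=\R^\CT/\langle p_1,\dots,p_r\rangle\cong\R^d .
\]
Integral simple multicurves form a lattice in $V$, and $\Fm$ is the Lebesgue measure for which it has covolume one. We fix a Euclidean norm $|\cdot|$ on $V$ and reserve $+$ for the vector sum. For $\mu\in\CX$ let $\pi\mu\in V$ be the class of $(i(\mu,e))_{e\in\CT}$. Put
\[
h(\mu)=\max_{|\xi|\leq1}i(\mu,\xi),\qquad |\phi|=\max_{|\xi|\leq1}|\phi\xi|\quad(\phi\in\Map).
\]
On $V$ we have $|\eta|\asymp\ell(\eta)\asymp h(\eta)$.

\begin{lem}\label{lem:smooth}
Let $\mu$ be a multicurve and let $\sigma$ be the lamination, with peripheral components allowed, which has the same normal coordinates. For every arc or curve $b$,
\[
0\leq i(\mu,b)-i(\sigma,b)\lesssim\sqrt{i(\mu,\mu)}\;\ell(b).
\]
\end{lem}

\begin{proof}
By continuity and homogeneity we may assume that the weights are integers. Draw $\mu$ with parallel copies and $i(\mu,\mu)/2$ crossings, and draw $\sigma$ through the same points of $\CT$. In each triangle both consist of chords joining distinct sides. We claim that two points of the boundary of a triangle are separated by at least as many chords of $\mu$ as of $\sigma$, and by at most $O(\sqrt{i(\mu,\mu)})$ more.

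This is clear if the points are on the same side, so let them lie on sides $A$ and $A'$. Let $J$ be the interval joining them through the common corner. Suppose that $J$ contains $p$ endpoints on $A$ and $p'$ on $A'$, and that $m$ chords join $A$ to $A'$. These numbers are the same for $\mu$ and $\sigma$. The number of separating chords is $p+p'-2n$, where $n$ counts the chords with both ends in $J$. For $\sigma$ we have $n=\min(p,p',m)$. For $\mu$ we have $n=\min(p,p',m)-u$ with $u\geq0$.

Let $X$ and $X'$ be the sets of separating chords of $\mu$ with an end in $J\cap A$ and $J\cap A'$ respectively. Let $X''$ be the set of chords from $A$ to $A'$ which do not have both ends in $J$. Each of these sets has at least $u$ elements. A chord of $X''\cap X$ crosses all of $X'$, and a chord of $X''\cap X'$ crosses all of $X$. If both intersections have fewer than $u/3$ elements, then at least $u/3$ chords of $X''$ have no end in $J$, and each crosses the at least $2u/3$ chords of $X\setminus X''$. In all cases there are at least $2u^2/9$ crossings, which proves the claim.

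Now put $b$ in minimal position with one of $\mu$, $\sigma$, so that $\CT$ cuts it into $O(\ell(b))$ pieces. Redraw each piece so that it crosses only the separating chords of the other. The claim gives both inequalities.
\end{proof}

\begin{propo}\label{prop:linear}
Let $\alpha$ be a weighted multiarc, $\mu$ a multicurve, $\nu,\nu'\in\CX$ and $\eta,\eta'\in V$.
\begin{enumerate}
\item The function $i(\alpha,\cdot)$ is convex on $V$, and $\dist(\eta,\eta')\lesssim|\eta-\eta'|$.
\item We have $i(\pi\mu,\cdot)\leq i(\mu,\cdot)$ and $\dist(\mu,\pi\mu)\lesssim\|\mu\|$.
\item We have $\ell(\alpha)\lesssim h(\alpha)+\|\alpha\|$.
\item For $\phi\in\Map$ we have $|\pi\phi\nu-\pi\phi\nu'|\lesssim|\phi|\dist(\nu,\nu')$.
\end{enumerate}
\end{propo}

\begin{proof}
In Lemma \ref{lem:smooth} we have $\sigma=\pi\mu\cup\bigcup_k s_kp_k$ with $s_k\geq0$, whence $i(\pi\mu,\cdot)\leq i(\mu,\cdot)$. Applied to $\mu=\eta\cup\eta'$, this gives $i(\eta+\eta',b)\leq i(\eta,b)+i(\eta',b)$ for simple multicurves, and then for all laminations by continuity. This implies (1).

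Let $e\in\CT$ have an end on the $k$-th boundary component. We have $i(\pi\mu,e)=i(\pi\mu,\bar e)$, and peripheral curves miss $\bar e$. So by Lemmas \ref{lem:smooth} and \ref{lem:close},
\[
s_k\leq i(\sigma,e)-i(\sigma,\bar e)=i(\mu,e)-i(\mu,\bar e)+O(\|\mu\|)\lesssim\|\mu\|.
\]
With Lemma \ref{lem:smooth} and \eqref{eq:dist}, this proves (2). Next, $\ell(\alpha)=\ell(\pi\bar\alpha)+O(\|\alpha\|)$ and $\ell(\pi\bar\alpha)\asymp h(\pi\bar\alpha)\leq h(\alpha)$, which is (3). For $e\in\CT$ we have $h(\phi^{-1}e)\lesssim|\phi|$, so $\ell(\phi^{-1}e)\lesssim|\phi|$ by (3). Since $i(\phi\nu,e)=i(\nu,\phi^{-1}e)$, we get (4).
\end{proof}

We also need Thurston's intersection form \cite{PH}.

\begin{lem}\label{lem:form}
There is a nondegenerate bilinear form $\omega$ on $V$ with $|\omega(\eta,\lambda)|\leq i(\eta,\lambda)$.
\end{lem}

\begin{proof}
For $x,y\in\R^\CT$ let $x_k,y_k$ ($k\in\Z/3$) be the corner weights of a triangle, in cyclic order. Let $\omega(x,y)$ be the sum over all triangles of
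\[
\tfrac12\sum_k(x_ky_{k+1}-x_{k+1}y_k)=\tfrac12\sum_k(x_k-x_{k+1})(y_k+y_{k+1}).
\]
Let $x,y$ be integral simple multicurves, peripheral components allowed. A chord of $x$ and a chord of $y$ at different corners contribute $\pm\frac12$. They form one end of a maximal stretch along which a lift of $x$ and a lift of $y$ cross the same lifts of arcs of $\CT$, and the sign records which lift turns left there. The contributions of the two ends cancel unless the lifts cross. Hence $|\omega|\leq i$, and $\omega$ descends to $V$.

By the second expression, the coefficient of $y_e$ in $\omega(x,y)$ is, up to sign, the difference between the weights of $x$ at the two corners adjacent to either end of $e$. These differences all vanish only if $x\in\langle p_1,\dots,p_r\rangle$.
\end{proof}

\section{Short curves}

\subsection{Balanced currents}

For $\nu\in\CX$ let $\sys(\nu)$ be the infimum of $i(\nu,c)$ over simple curves $c$. We call $\nu$ \emph{$K$-balanced} if
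\[
K^{-1}|\xi|\leq i(\nu,\xi)\leq K|\xi|\qquad\text{for all }\xi\in V .
\]
We always take $K\geq2$. If $\mu\cup\lambda$ is $K$-balanced, $R\geq1$, and $\phi(\mu/R\cup R\lambda)$ is $K'$-balanced, then $|\phi\xi|\leq K'i(\mu/R\cup R\lambda,\xi)\leq KK'R|\xi|$. That is,
\begin{equation}\label{eq:size}
|\phi|\leq KK'R .
\end{equation}
A mapping class is determined, up to boundedly many choices, by the images of a fixed filling family of simple curves, and these images are lattice points. So there are at most $K^{O(1)}$ classes with $|\phi|\leq K$. By \eqref{eq:size},
\begin{equation}\label{eq:few}
\#\{\phi\in\Map\mid\phi\nu\text{ is $K$-balanced}\}\leq K^{O(1)}\qquad\text{for every }\nu\in\CX .
\end{equation}

\begin{lem}\label{lem:dirichlet}
If $h(\nu)\leq K$ and $\sys(\nu)\geq1/K$, then $\nu$ is $K^{O(1)}$-balanced.
\end{lem}

\begin{proof}
Let $|\xi|=1$ and let $Q$ be large. By Dirichlet's theorem there are an integer $1\leq q\leq Q$ and a nonzero lattice point $\sigma$ with $|\sigma-q\xi|\lesssim Q^{-1/d}$. By convexity, $1/K\leq i(\nu,\sigma)\leq Q\,i(\nu,\xi)+O(KQ^{-1/d})$. Take for $Q$ a large multiple of $K^{2d}$.
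\end{proof}

The next proof uses the square complex dual to a curve, as in \cite{AGPS}.

\begin{lem}\label{lem:bers}
Let $\nu\in\CX$ satisfy $\sys(\nu)>0$ and $i(\nu,\nu)\leq B$. The following hold with constants depending on $B$.
\begin{enumerate}
\item If $\sys(\nu)\geq\eps$ with $\eps\leq\frac12$, then $\psi\nu$ is $\eps^{-O(1)}$-balanced for some $\psi\in\Map$.
\item There is $\eps_0>0$ such that every simple curve $c$ with $i(\nu,c)\leq\eps_0$ belongs to a pants decomposition $P$ with $i(\nu,P)\lesssim1$.
\end{enumerate}
\end{lem}

\begin{proof}
We first find a punctured Riemann surface structure $Y$ on the interior of $\Sigma$ such that
\begin{equation}\label{eq:ext}
i(\nu,c)^2\lesssim B\Ext_Y(c)\qquad\text{for all simple curves }c .
\end{equation}
By Lemma \ref{lem:dirichlet}, $i(\nu,\cdot)$ is positive on $V\setminus0$. Approximating and rescaling, we may thus assume that $\nu$ is an integral filling multicurve. Draw it with $i(\nu,\nu)/2$ crossings. The dual complex, with one unit square for each crossing, is a flat surface $Y$ of area $i(\nu,\nu)/2$ whose punctures are vertices. Averaging over the parallel translates of $\nu$ shows that a loop of flat length $l$ homotopic to $c$ satisfies $i(\nu,c)\leq\sqrt2\,l$. This gives \eqref{eq:ext}.

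Maskit's inequality \cite{Mask} states that $\Ext_Y\leq\frac12\ell_Ye^{\ell_Y/2}$, where $\ell_Y$ is hyperbolic length. So in case (1) the systole of $Y$ is $\gtrsim\eps^2$. The part of moduli space with systole at least $s$ has Teichm\"uller diameter $O(\log(1/s))$ for small $s$ \cite{RT}. Hence some $\psi Y$ lies within $O(\log(1/\eps))$ of a fixed base point. Then \eqref{eq:ext} gives $h(\psi\nu)\leq\eps^{-O(1)}$, and Lemma \ref{lem:dirichlet} applies.

For (2), apply \eqref{eq:ext} to $\nu'=\nu\cup c/\eps_0$, which has $i(\nu',\nu')\leq B+2$. By Bers' theorem \cite{Bus} and Maskit's inequality there is a pants decomposition $P$ with $i(\nu',P)\leq C$, where $C$ does not depend on $\eps_0$. If $C\eps_0<1$, then $i(c,P)=0$, so $c\in P$.
\end{proof}

Fix one \emph{standard} representative in each of the finitely many orbits of systems of disjoint simple curves.

\begin{lem}\label{lem:surgery}
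Let $\mu$ be a multicurve and $\Delta$ a system of disjoint simple curves. There is $\psi\in\Map$ such that $\psi\Delta$ is standard and $\ell(\psi\mu)\lesssim\|\mu\|+i(\mu,\Delta)$.
\end{lem}

\begin{proof}
We may assume that $\ell(\mu)=\|\mu\|$. The curves of $\Delta$ cut $\CT$ into essential arcs, which decompose the components of $\Sigma\setminus\Delta$ into discs. This remains true if we keep one arc from each isotopy class. These arcs, together with $\Delta$ and $\partial\Sigma$, form a graph with boundedly many edges whose faces are discs. Up to homeomorphism there are finitely many such graphs, and we let $\psi$ take ours to a fixed model in which $\Delta$ is standard. Since $\mu$ crosses the graph with total weight $O(\|\mu\|+i(\mu,\Delta))$, the bound follows.
\end{proof}

\begin{lem}\label{lem:cutoff}
For each $K\geq2$ there is a $K^{O(1)}$-Lipschitz function $W\colon\CX\to[0,1]$, vanishing off the $2K$-balanced currents, such that $\Theta(\nu):=\sum_{\psi\in\Map}W(\psi\nu)$ is at most $1$, and equals $1$ if some $\psi\nu$ is $K$-balanced.
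\end{lem}

\begin{proof}
Let $k(\nu)\in[1,\infty]$ be the best balancing constant. The function $1/k$ is $O(1)$-Lipschitz. Put $\chi=\min(1,\max(0,2K/k-1))$ and $W=\chi/\max(1,\sum_\psi\chi\circ\psi)$. By \eqref{eq:size}, $W$ is unchanged if we keep only the $\psi$ with $|\psi|,|\psi^{-1}|\leq4K^2$. There are $K^{O(1)}$ of these, and for each of them $\chi\circ\psi$ is $K^{O(1)}$-Lipschitz.
\end{proof}

\subsection{Non-divergence}

No hypothesis on the multicurve is needed in the following estimate.

\begin{propo}\label{prop:nondiv}
There is $\kappa_1\in(0,1)$ such that, for every multicurve $\mu$, every bounded convex set $\Omega\subset V$ containing a ball of radius $\varrho\leq1$, and every $\eps\in(0,1)$,
\[
\Fm\big(\{\lambda\in\Omega\mid\sys(\mu\cup\lambda)<\eps,\ i(\mu,\lambda)\geq\sqrt\eps\}\big)\lesssim\varrho^{-d}\eps^{\kappa_1}\Fm(\Omega).
\]
\end{propo}

\begin{proof}
We may assume that $\eps$ is small. Write $l_\lambda=i(\mu\cup\lambda,\cdot)$. Call a simple curve $c$ \emph{$(s,t)$-isolated at $\lambda$} if $l_\lambda(c)\leq s$ and $l_\lambda(c')\geq t$ for every simple curve $c'$ crossing $c$. Let $N$ bound the number of terms in a strictly increasing chain of connected essential subsurfaces, and put $t_n=\eps^{1-n/(2N)}$.

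Let $\lambda$ be in the set to be estimated, and choose a simple curve $c_1$ with $l_\lambda(c_1)<t_0$. Suppose that we have simple curves $c_1,\dots,c_n$ with connected union and $l_\lambda(c_k)<t_{n-1}$, each of which enlarges the subsurface filled by the previous ones. Then $n\leq N$.

These curves do not fill $\Sigma$. Otherwise their complement would consist of discs and peripheral annuli. In such a region any chord can be drawn so as to cross each chord of $\lambda$ at most twice. This would give $i(\mu,\lambda)\leq2(Nt_N)^2=2N^2\eps<\sqrt\eps$.

So a regular neighbourhood of their union has an essential non-peripheral boundary curve $c$, and $l_\lambda(c)\leq2Nt_{n-1}$. If a simple curve crossing $c$ has $l_\lambda<t_n$, we take it as $c_{n+1}$. The process stops, so some curve is $(2Nt_{n-1},t_n)$-isolated at $\lambda$ for some $n\leq N$. It therefore suffices to prove, for $2s\leq t\leq1$, that the points of $\Omega$ having an $(s,t)$-isolated curve have measure $\lesssim\varrho^{-d}(s/t)\Fm(\Omega)$.

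Fix a basis of $V$. By Lemma \ref{lem:form}, each simple curve $c$ satisfies $|\omega(c,\xi)|\gtrsim|c|$ for some basis vector $\xi$. We treat each $\xi$ separately. Consider a line $u\mapsto\lambda_0+u\xi$, and those curves $c$ attached to $\xi$ which are isolated at some parameter $u_c$ where the line is in $\Omega$. Since $l_u(c)\geq|\omega(c,\lambda_0+u\xi)|$, the set $\{u\mid l_u(c)\leq s\}$ has length $\lesssim s/|c|$. On the other hand, $l_u(c)$ is $O(|c|)$-Lipschitz in $u$. So $l_u(c)<t$ on an interval $J_c$ with left endpoint $u_c$ and length $\asymp t/|c|$.

If $J_c$ meets $J_{c'}$, then one contains the left endpoint of the other, say $u_c\in J_{c'}$. Then $l_{u_c}(c')<t$, so $c'$ does not cross $c$. Hence no point lies in more than $d/2$ of the intervals. They all lie in an $O(1)$-neighbourhood $\Omega^+$ of $\Omega$. The bad part of the line therefore has length $\lesssim(s/t)\sum_c|J_c|$, which is $\lesssim s/t$ times the length of the line in $\Omega^+$. We conclude by Fubini's theorem, since $\Fm(\Omega^+)\lesssim\varrho^{-d}\Fm(\Omega)$ by convexity.
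\end{proof}

\subsection{Dividing by the stabilizer}

Let $\mu$ be a multicurve. Let $Z$ be a regular neighbourhood of $\mu$, with the complementary discs and peripheral annuli added. Let $\Delta$ be the system of non-peripheral boundary curves of $Z$, up to isotopy. A component of $\Sigma\setminus\Delta$ is \emph{free} if it is not isotopic to a component of $Z$. Let $G$ be the group generated by the Dehn twists along $\Delta$ and along the simple curves in the free components. It fixes $\mu$, and it is trivial if $\mu$ fills. Put
\[
\vol(\mu)=\Fm\big(\{i(\mu,\cdot)\leq1\}/G\big),\qquad\text{so that }\vol(t\mu)=t^{-d}\vol(\mu).
\]
Integrals over quotients are always taken in the orbifold sense, that is, against a function whose translates under the group sum to $1$.

\begin{propo}\label{prop:quot}
We have $0<\vol(\mu)<\infty$. Moreover:
\begin{enumerate}
\item There is $\kappa_2>0$ such that, if $\|\mu\|\leq1$, $B\geq1$ and $K\geq 2$, then, with constants depending on $B$,
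\[
\int_{\{i(\mu,\cdot)\leq B\}/G}\big(1-\Theta(\mu\cup\lambda)\big)\,d\lambda\lesssim K^{-\kappa_2}\vol(\mu).
\]
\item For all $t>0$ we have $\#\{\phi\in\Map/G\mid h(\phi\mu)\leq t\}\lesssim t^d\vol(\mu)$.
\end{enumerate}
\end{propo}

\begin{proof}
By Lemma \ref{lem:surgery} we may assume that $\Delta$ is standard and $\ell(\mu)\lesssim\|\mu\|$. This leaves finitely many possibilities for $\Delta$ and its free components. Extend $\Delta$ to a pants decomposition. The Dehn--Thurston coordinates $(m_c,t_c)$ are piecewise linear on $V$ \cite{PH}.

Almost every $\lambda$ crosses all simple curves, and then meets each free component $Y$ in a filling system of disjoint weighted arcs. The pure mapping class group of $Y$ acts on such arc systems with finitely many orbits and finite stabilizers. Choose a representative of each orbit. Let $D$ be the closure of the set of $\lambda$ which meet every free component in a weighted representative and satisfy $0\leq t_c\leq m_c$ for $c\in\Delta$. The coordinates in $Y$ are piecewise linear functions of the weights. So, up to a null set, $D$ is a finite union of convex polyhedral cones $D_k$ with nonempty interior.

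The group $G$ maps onto the product of the pure mapping class groups of the free components. The kernel is generated by the twists along $\Delta$, which act by $t_c\mapsto t_c+m_c$. Hence almost every $\lambda$ is sent into $D$ by at least one, and at most boundedly many, elements of $G$. Thus $\Fm(E/G)\asymp\Fm(E\cap D)$ for $G$-invariant sets $E$.

If $i(\mu,\lambda)=0$, then $\lambda$ misses every curve homotopic into $Z$, including $\Delta$. On $D$, the twists along $\Delta$ and the weights in the free components are $O(i(\lambda,\Delta))$. So $i(\mu,\cdot)$ is positive on $D\setminus0$, and $0<\vol(\mu)<\infty$.

Suppose now that $\|\mu\|\leq1$. Then $h(\mu)\lesssim1$, so the bounded convex sets $D_k\cap\{i(\mu,\cdot)\leq B\}$ contain balls of radius $\gtrsim1$. Apply Proposition \ref{prop:nondiv} to each of them, and note that $\{i(\mu,\cdot)<\sqrt\eps\}/G$ has measure $\eps^{d/2}\vol(\mu)$. We find that $\sys(\mu\cup\lambda)\geq\eps$ outside a part of $\{i(\mu,\cdot)\leq B\}/G$ of measure $\lesssim\eps^{\kappa_1}\vol(\mu)$. As $\mu\cup\lambda$ has bounded self-intersection, Lemma \ref{lem:bers}(1) gives (1), taking $1/\eps$ to be a small power of $K$.

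For (2), by rescaling and summing over dyadic intervals, it suffices to count the $\phi$ with $\frac12<h(\phi\mu)\leq1$. For such $\phi$, the function $i(\phi\mu,\cdot)$ is $1$-Lipschitz. It takes values in $[\frac14,2]$ on a ball of radius $\frac14$ centred at a unit vector. By Proposition \ref{prop:nondiv} and Lemma \ref{lem:dirichlet}, there is a constant $K_1$ such that $\phi\mu\cup\lambda$ is $K_1$-balanced for half of the $\lambda$ in this ball. Unfolding, the number of such $\phi$ is
\[
\lesssim\int_{\{i(\mu,\cdot)\leq2\}/G}\#\{\phi\in\Map\mid\phi(\mu\cup\lambda)\text{ is $K_1$-balanced}\}\,d\lambda\lesssim\vol(\mu),
\]
by \eqref{eq:few}.
\end{proof}

\section{Mixing with coefficients}

\subsection{The spectral gap}

Let $\CQ$ be the open set of pairs $(\eta,\lambda)\in V^2$ such that $\eta\cup\lambda$ is $K$-balanced for some $K$. By \cite{GM}, it is the space of nonzero marked integrable quadratic differentials on the interior of $\Sigma$, and $i(\eta,\lambda)$ is the area. The action of $\SL$ commutes with $\Map$ and with scaling. It preserves the area and the Masur--Veech measure $\Fm\otimes\Fm$, and its diagonal subgroup acts by $\mathbf a_R(\eta,\lambda)=(\eta/R,R\lambda)$. The volume
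\[
\Fb=(\Fm\otimes\Fm)\big(\{(\eta,\lambda)\in\CQ\mid i(\eta,\lambda)\leq1\}/\Map\big)
\]
is finite, and the flow is ergodic on the unit area locus $\CQ^1/\Map$ \cite{Mas,Vee}. We give $\CQ^1/\Map$ its invariant probability measure, and use three further results.

\begin{itemize}
\item[(Q1)] The group $\SL$ has no almost invariant vectors in $L^2_0(\CQ^1/\Map)$ (\cite[Theorem 1.1]{AR} with \cite[Appendix B]{AGY}).
\item[(Q2)] The principal stratum $M\subset\CQ^1$ is a connected manifold of full measure, on which the action and the measure are smooth. Each element of $\SL$ has bounded derivative for the $\Map$-invariant Hodge norm. The flow direction accounts for the only zero Lyapunov exponent. The strong stable and unstable foliations are smooth, they have a local product structure with the flow, and typical points on one leaf are asymptotic, in the future and in the past respectively \cite{Vee,For}.
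\item[(Q3)] If a unitary representation of $\SL$ has no almost invariant vectors, then there are $C,\kappa_0>0$ with $|\langle\mathbf a_Ru,u'\rangle|\leq CR^{-\kappa_0}\|u\|_*\|u'\|_*$ for $R\geq1$. Here $\|u\|_*$ is the sum of $\|u\|$ and the Lipschitz constant of the orbit of $u$ under rotations (\cite{Rat}, \cite[Appendix B]{AGY}).
\end{itemize}

For a unitary representation $\rho$ of $\Map$ on $\CH$, let $L^2_\rho$ be the space of equivariant maps $\CQ^1\to\CH$ whose norm is in $L^2(\CQ^1/\Map)$.

\begin{propo}\label{prop:gap}
If $\rho$ has no almost invariant vectors, then $\SL$ has no almost invariant vectors in $L^2_\rho$.
\end{propo}

\begin{proof}
Suppose that $u_n\in L^2_\rho$ are almost invariant unit vectors. The functions $q\mapsto\|u_n(q)\|$ are almost invariant too, so they converge to $1$ in $L^2$ by (Q1). We show that the $u_n$ do not oscillate, using a microlocal defect measure \cite{Ger}.

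Fix a nonprincipal ultrafilter. For real $\chi\in C_c^\infty(M)$ and a bounded operator $A$ on $L^2(M)$, let $\Lambda_\chi(A)$ be the ultralimit of $\langle(A\otimes1)\chi u_n,\chi u_n\rangle$. This positive functional is, in a unique way, the sum of a normal positive functional and a positive functional $\Lambda'_\chi$ which vanishes on compact operators. On classical pseudodifferential operators of order zero with compactly supported kernel, $\Lambda'_\chi$ depends only on the principal symbol. So it defines a measure on the cosphere bundle $S^*M$.

Since $\Lambda_{\chi\chi'}(A)=\Lambda_\chi(\chi'A\chi')$, this measure is $\chi^2m$ for a Radon measure $m$ which does not depend on $\chi$. We have $\int\chi^2dm=\Lambda'_\chi(1)\leq\Lambda_\chi(1)=\int_M\chi^2$, so the projection of $m$ to $M$ is at most the Masur--Veech measure. The $u_n$ are equivariant and almost invariant, and the decomposition is unique. Hence $m$ is invariant under $\Map$ and $\SL$, and it descends to a finite invariant measure on $S^*M/\Map$.

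We claim that $m=0$. If $E\subset S^*M/\Map$ is $\SL$-invariant, then
\[
\mathbf g\longmapsto\int_E\log\frac{\|\mathbf g\zeta\|}{\|\zeta\|}\,dm(\zeta)
\]
is a homomorphism $\SL\to\R$, so it vanishes. By the Mautner phenomenon, flow-invariant sets are $\SL$-invariant up to null sets. Birkhoff's theorem then shows that $m$-almost every covector has forward and backward Lyapunov exponent zero. By (Q2), such a covector annihilates the stable and unstable directions, and not the flow direction. Its restriction to the tangent space $\mathfrak{sl}_2(\R)$ of the orbit is thus a nonzero form which vanishes on the two standard nilpotent generators. A generic rotation destroys this property. Since $m$ is rotation invariant, $m=0$.

So each $\Lambda_\chi$ is normal. Let $\CH^*$ be the ultrapower of $\CH$. Define $u\in L^2_{\rm loc}(M;\CH^*)$ by requiring that $\int\varphi u$ be the class of the sequence $\int\varphi u_n$, for all compactly supported $\varphi\in L^2(M)$. It exists by Bessel's inequality, and it is equivariant and $\SL$-invariant. Expanding in an orthonormal basis of $L^2(M)$ and using normality, we get $\|\chi u\|^2=\Lambda_\chi(1)=\int_M\chi^2$. In particular $u\neq0$.

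We finish with Hopf's argument. By Lusin's theorem and equivariance, $u$ is uniformly continuous on a $\Map$-invariant subset of $M$ whose quotient is compact and has measure greater than $\frac12$. Two typical points of a strong stable leaf are asymptotic, and they visit this set simultaneously at arbitrarily large times. So $u$ takes the same value at both. The same holds for unstable leaves. By the product structure and the connectedness of $M$, the map $u$ is almost everywhere constant. Its value is a nonzero invariant vector in $\CH^*$, so $\rho$ has almost invariant vectors, a contradiction.
\end{proof}

Fix $\theta>0$. The direct sum of all separable representations with $\gap\geq\theta$ and no invariant vector has no almost invariant vectors. So (Q3) holds for all the corresponding spaces $L^2_\rho$, and for $L^2_0(\CQ^1/\Map)$, with the same constants $C$ and $\kappa_0\leq1$.

\subsection{Equidistribution of unstable plaques}

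A \emph{weight} is a nonnegative function on $\Map$ of the form
\[
w(\phi)=\langle\rho(\phi)x,y\rangle,\qquad\gap(\rho)\geq\theta,\quad\|x\|,\|y\|\leq1 .
\]
Its \emph{mean} is $\bar w=\langle x_0,y\rangle$, where $x_0$ is the projection of $x$ to the invariant vectors. The constant $1$ is a weight. Left and right translates of a weight are weights with the same mean.

Let $f,f'$ be functions on $V$ of Lipschitz norm at most $1$, such that $\eta\cup\lambda$ is $K_0$-balanced on the support of $f\otimes f'$. In this subsection constants may depend on $K_0$. Put
\[
\Phi_w(\mu,\lambda)=\sum_{\phi\in\Map}w(\phi)f(\pi\phi\mu)f'(\phi\lambda).
\]
Suppose that $\mu\in V$, or that $\mu$ is a multicurve with $\|\mu\|$ small enough. The $K_0$-balanced pairs form a compact subset of $\CQ$. So, by Proposition \ref{prop:linear}(2), a nonzero term forces $\phi(\mu\cup\lambda)$ to be $2K_0$-balanced and $i(\mu,\lambda)\asymp1$. By \eqref{eq:few} there are $O(1)$ nonzero terms.

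Let $\bar\Phi(a)$ be the mean of $\Phi_1(a\eta,\lambda)$ over $\CQ^1/\Map$, that is, the mean of $\Phi_1$ on the locus of area $a$. It is $O(1)$-Lipschitz and supported where $a\asymp1$. Unfolding gives
\begin{equation}\label{eq:unfold}
\Fb\int_0^\infty\bar\Phi(a)\,d(a^d)=\int f\int f' .
\end{equation}

\begin{lem}\label{lem:mix}
Let $U$ be a Lipschitz function on $V^2$ supported on $K$-balanced pairs. For $R\geq1$,
\[
\Big|\iint U(\eta,\lambda)\big(\Phi_w(\eta/R,R\lambda)-\bar w\,\bar\Phi(i(\eta,\lambda))\big)\,d\eta\,d\lambda\Big|\lesssim K^{O(1)}\|U\|_\Lip R^{-\kappa_0}.
\]
\end{lem}

\begin{proof}
Consider the equivariant maps
\[
u(q)=\sum_\psi U(\psi q)\rho(\psi)^{-1}x,\qquad u'(q)=\sum_\psi(f\otimes f')(\psi q)\rho(\psi)^{-1}y .
\]
Unfolding, $\int_{\CQ/\Map}\langle u,u'\circ\mathbf a_R\rangle=\int_\CQ U\cdot\Phi_w\circ\mathbf a_R$.

A flat geodesic representative of a curve $c$ computes its intersection numbers with the foliations in all directions. So a rotation by an angle $t$ changes $i(\eta,c)$ and $i(\lambda,c)$ by $O(|t|\,i(\eta\cup\lambda,c))$. Taking $c=I(e)$ for $e\in\CT$, we see that it moves a $K$-balanced pair by $O(K|t|)$ in $V^2$. With \eqref{eq:few}, this gives $\|u\|_*\lesssim K^{O(1)}\|U\|_\Lip$ and $\|u'\|_*\lesssim1$ on each area level.

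Split $\rho$ into its invariant part and the orthogonal complement. On each area level apply (Q3), with (Q1) for the first part and Proposition \ref{prop:gap} for the second. Then integrate over the levels $a\asymp1$.
\end{proof}

\begin{propo}\label{prop:plaque}
Let $W$ be as in Lemma \ref{lem:cutoff}. Let $\mu$ be a multicurve with $\|\mu\|\leq\delta$, where $K\delta$ is small enough. For $R\geq1$,
\[
\Big|\int W(\mu\cup\lambda)\big(\Phi_w(\mu/R,R\lambda)-\bar w\,\bar\Phi(i(\mu,\lambda))\big)\,d\lambda\Big|\lesssim K^{O(1)}\big(\delta+\delta^{-d-1}R^{-\kappa_0}\big).
\]
\end{propo}

\begin{proof}
Let $\eta\in V$ satisfy $|\eta-\pi\mu|\leq\delta$, so that $\dist(\mu,\eta)\lesssim\delta$. If $W(\mu\cup\lambda)\neq0$, then $\mu\cup\lambda$ and $\eta\cup\lambda$ are both $4K$-balanced. Only $O(1)$ classes $\phi$ contribute to $\Phi_w(\mu/R,R\lambda)$ or $\Phi_w(\eta/R,R\lambda)$, and each has $|\phi|\lesssim KR$ by \eqref{eq:size}. Proposition \ref{prop:linear}(4) therefore gives
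\[
|\Phi_w(\mu/R,R\lambda)-\Phi_w(\eta/R,R\lambda)|\lesssim K\delta .
\]
Also $|\bar\Phi(i(\mu,\lambda))-\bar\Phi(i(\eta,\lambda))|\lesssim K\delta$. The relevant $\lambda$ have measure $O(K^d)$. So replacing $\mu$ by $\eta$ inside the parenthesis changes the integral by $O(K^{d+1}\delta)$.

Now average over $\eta$ against a probability density $\varphi$ on the $\delta$-ball about $\pi\mu$, with $\|\varphi\|_\Lip\lesssim\delta^{-d-1}$. Apply Lemma \ref{lem:mix} to $U(\eta,\lambda)=\varphi(\eta)W(\mu\cup\lambda)$.
\end{proof}

\section{Proof of the main theorem}

We first prove a version for multicurves, with test functions on $V$.

\begin{propo}\label{prop:core}
There is $\kappa_3\in(0,1)$ with the following property. Let $\mu$ be a multicurve with $\|\mu\|\leq1$, let $w$ be a weight which is right invariant under $G$, and let $f$ be a Lipschitz function on $V$ supported in $\{|\eta|\leq t\}$, where $t\geq1$. Then
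\[
\Big|\sum_{\phi\in\Map/G}w(\phi)f(\pi\phi\mu)-\bar w\,\frac{\vol(\mu)}{\Fb}\int f\Big|\lesssim t^{d+1}\|f\|_\Lip\,\|\mu\|^{\kappa_3}\vol(\mu).
\]
\end{propo}

\begin{proof}
Replacing $\mu$ by $\mu/t$, we may assume that $t=1$, and we normalize $\|f\|_\Lip=1$.

Suppose first that $f$ comes with a fixed $f'$ as in Section 4.2, with $\int f'>0$. If $\|\mu\|\gtrsim1$, the estimate follows from Proposition \ref{prop:quot}(2), because $h(\phi\mu)\lesssim|\pi\phi\mu|+\|\mu\|$. So let $\|\mu\|$ be small. Put $R=\|\mu\|^{-1/2}$ and $\mu'=R\mu$, so that $\|\mu'\|=1/R$ and $\vol(\mu')=R^{-d}\vol(\mu)$. The function
\[
E(\lambda)=\Phi_w(\mu'/R,R\lambda)-\bar w\,\bar\Phi(i(\mu',\lambda))
\]
is bounded, $G$-invariant, and supported where $i(\mu',\lambda)\lesssim1$. The function $i(\mu',\cdot)$ pushes the measure on $V/G$ forward to $\vol(\mu')\,d(a^d)$. So by unfolding and \eqref{eq:unfold},
\begin{equation}\label{eq:E}
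\int_{V/G}E=R^{-d}\int f'\cdot\Big(\sum_{\phi\in\Map/G}w(\phi)f(\pi\phi\mu)-\bar w\,\frac{\vol(\mu)}\Fb\int f\Big).
\end{equation}

Multiply $E$ by $(1-\Theta(\mu'\cup\lambda))+\Theta(\mu'\cup\lambda)$. By Proposition \ref{prop:quot}(1), the first part contributes $O(K^{-\kappa_2}\vol(\mu'))$ to the integral. The second unfolds to
\[
\sum_{\psi\in\Map/G}\int_VW(\psi\mu'\cup\lambda)\big(\Phi_{w(\cdot\,\psi)}(\psi\mu'/R,R\lambda)-\bar w\,\bar\Phi(i(\psi\mu',\lambda))\big)\,d\lambda .
\]
A nonzero term has $h(\psi\mu')\leq2K$, so there are $O(K^d\vol(\mu'))$ of them by Proposition \ref{prop:quot}(2). Take $\delta=R^{-\kappa_0/(d+2)}$, which is at least $\|\mu'\|$. By Proposition \ref{prop:plaque} each term is $O(K^{O(1)}\delta)$. Thus
\[
\Big|\int_{V/G}E\Big|\lesssim\big(K^{-\kappa_2}+K^{O(1)}\delta\big)R^{-d}\vol(\mu).
\]
Choosing for $K$ a small power of $1/\delta$, we obtain the estimate from \eqref{eq:E}.

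Every nonzero $\eta$ is the first coordinate of a pair in the open set $\CQ$. So a fixed finite partition of unity gives the estimate for all $f$ supported in $\{\frac12\leq|\eta|\leq2\}$, with constants depending only on $\Sigma$ and $\theta$.

In general, let $n_0$ be the largest integer with $2^{n_0}\|\mu\|\leq1$. Write $f=f_*+\sum_{n=0}^{n_0}f_n(2^n\cdot)$, where each $f_n$ is supported in the annulus and has $\|f_n\|_\Lip\lesssim1$, and $f_*$ is bounded and supported in $\{|\eta|\leq2^{-n_0}\}$. The previous case, applied to $2^n\mu$ and $f_n$, has error $O(2^{-nd}(2^n\|\mu\|)^{\kappa_3}\vol(\mu))$. These errors sum to $O(\|\mu\|^{\kappa_3}\vol(\mu))$. For $f_*$, both the sum and the integral term are $O(\|\mu\|^d\vol(\mu))$, by Proposition \ref{prop:quot}(2).
\end{proof}

\begin{theo}\label{Main}
For every $\theta>0$ there are $C,\kappa>0$, depending only on $\Sigma$ and $\theta$, such that \eqref{eq:main} holds for every subgroup $\Gamma$ with $\gap(\Gamma)\geq\theta$, every weighted multiarc $\alpha_0$ with $j<\infty$, every $L>0$, and every Lipschitz function $f$ on $\CC(D\Sigma)$ supported in $\{\ell\leq1\}$.
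\end{theo}

\begin{proof}
Since $\Fc(\alpha_0/L)=L^d\Fc(\alpha_0)$, we may assume that $L=1$. Let $\mu=\bar\alpha_0$. By Lemma \ref{lem:close}, $i(\alpha_0,\cdot)=i(\mu,\cdot)$ on $V$. So the twists which generate $G$ fix $\alpha_0$. The index $n=[\Stab(\alpha_0):G]$ is finite by Proposition \ref{prop:quot}(2), and $\Fc(\alpha_0)=\vol(\mu)/(n\Fb)$.

In $\ell^2(\Map/\Gamma)$, let $y$ be the indicator of the coset $\Gamma$, and let $x$ be $j^{-1/2}$ times the indicator of its $\Stab(\alpha_0)$-orbit. These are unit vectors. They define a weight which is right invariant under $G$, namely
\begin{equation}\label{eq:w}
w(\phi)=j^{-1/2}\,\mathbf 1_{\{\phi\alpha_0\in\Gamma\cdot\alpha_0\}},\qquad\text{with}\quad\bar w=\frac{\sqrt j}{[\Map:\Gamma]}.
\end{equation}
Therefore
\[
\int f\,d\nu^\Gamma_{\alpha_0,1}=\frac{\sqrt j}n\sum_{\phi\in\Map/G}w(\phi)f(\widehat{\phi\alpha_0}).
\]
If $\|\alpha_0\|\gtrsim1$, both terms on the left of \eqref{eq:main} are $O(\Fc(\alpha_0)\|f\|_\Lip)$, by Proposition \ref{prop:quot}(2) and because $j\leq[\Map:\Gamma]$. So let $\|\alpha_0\|$ be small.

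By Lemma \ref{lem:close} and Proposition \ref{prop:linear}(2), $\dist(\phi\alpha_0,\pi\phi\mu)\lesssim\|\alpha_0\|$ for all $\phi$. Both $f(\widehat{\phi\alpha_0})$ and $f(\widehat{\pi\phi\mu})$ vanish unless $h(\phi\mu)\lesssim1$. By Proposition \ref{prop:quot}(2), replacing the first by the second changes the sum by $O(\|f\|_\Lip\|\alpha_0\|\vol(\mu))$. The function $\eta\mapsto f(\widehat\eta)$ on $V$ has bounded support and Lipschitz norm $O(\|f\|_\Lip)$. Applying Proposition \ref{prop:core} to it gives \eqref{eq:main}.
\end{proof}

\section{Application to counting problems}

When $\beta$ degenerates, the set $\{F\leq1\}$ becomes long and thin. We cover most of it by translates of bounded sets, on which Proposition \ref{prop:core} applies. The remaining arcs have to be counted separately.

\subsection{Pairs with a short curve}

For a pants decomposition $P$ and $n\in\Z^P$, write $\tau^n=\prod_{c\in P}\tau_c^{n_c}$ for the corresponding product of Dehn twists.

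\begin{lem}\label{lem:twist}
For multicurves $\mu,\gamma$ and $c\in P$,
\[
i(\tau^n\mu,\gamma)+i(\mu,\gamma)\geq|n_c|\,i(\mu,c)\,i(\gamma,c)-2\,i(\mu,P)\,i(\gamma,P).
\]
\end{lem}

\begin{proof}
For simple curves this follows from Ivanov's inequality \cite[Lemma 4.2]{Iva}, in which the right side is $\sum_{c\in P}(|n_c|-2)i(\mu,c)i(\gamma,c)$. By continuity it holds for laminations. It thus suffices to find $\sigma\in V$ with $i(\sigma,\cdot)\leq i(\mu,\cdot)$ and $i(\sigma,c)=i(\mu,c)$, and likewise for $\gamma$.

Put $\sigma_k=\tau_c^k\,\pi(\tau_c^{-k}\mu)$ and fix a simple curve $c'$ crossing $c$. By Proposition \ref{prop:linear}(2) we have $i(\sigma_k,\cdot)\leq i(\mu,\cdot)$, so the $\sigma_k$ are bounded. Moreover $i(\sigma_k,\tau_c^kc')-i(\mu,\tau_c^kc')$ is bounded in $k$. Since $\frac1k\tau_c^kc'\to i(c,c')\,c$, any accumulation point of $\sigma_k$ will do.
\end{proof}

\begin{lem}\label{lem:thin}
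Let $\mu,\gamma$ be multicurves with $\|\mu\|,\|\gamma\|\leq1$, where $\gamma$ fills. For small $\eps$,
\[
\#\{\phi\in\Map/G\mid i(\phi\mu,\gamma)\leq1,\ \sys(\phi\mu\cup\gamma)<\eps\}\lesssim\big(\eps+\eps^{-1}\|\mu\|^{\kappa_3}\big)\vol(\mu)\vol(\gamma).
\]
\end{lem}

\begin{proof}
Let $\mu'\in\Map\cdot\mu$ satisfy $i(\mu',\gamma)\leq1$ and $\sys(\mu'\cup\gamma)<\eps$. The self-intersection of $\mu'\cup\gamma$ is bounded. By Lemma \ref{lem:bers}(2) there is a pants decomposition $P'$ with $i(\mu'\cup\gamma,P')\lesssim1$ which contains a curve meeting $\mu'$ with weight less than $\eps$. By Lemma \ref{lem:surgery} there are $\psi,\psi'$ taking $P'$ to a standard $P$, with $\ell(\psi\gamma)\leq C$ and $\ell(\psi'\mu')\leq C$. The twist group $\Z^P$ has finite index in $\Stab(P)$. Increasing $C$, we may therefore assume that $\psi\psi'^{-1}\in\Z^P$. There are finitely many $P$, and we fix one.

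Consider the $\Z^P$-orbits in $\Map\cdot\mu$ which contain an element of length at most $C$, and on which $i(\cdot,c)<\eps$ for some $c\in P$. Choose such an element in each, forming a set $\mathcal U$. Likewise choose an element with $\ell(\psi\gamma)\leq C$ in each coset $\Z^P\psi$ which has one, forming a set $\mathcal V$. We have shown that
\[
\mu'=\psi^{-1}\tau^n\mu''\qquad\text{with}\quad\mu''\in\mathcal U,\quad\psi\in\mathcal V,\quad i(\tau^n\mu'',\psi\gamma)\leq1 ,
\]
and we may take $n_c=0$ whenever $i(\mu'',c)=0$.

Let $p(\nu)$ be the product of $1+1/i(\nu,c)$ over the $c\in P$ with $i(\nu,c)>0$. By Lemma \ref{lem:twist}, two admissible vectors $n,n'$ for the same $(\mu'',\psi)$ satisfy $|n_c-n_c'|\,i(\mu'',c)\,i(\psi\gamma,c)\lesssim1$ for all $c$. Since $\gamma$ fills, $i(\psi\gamma,c)>0$. So there are $O(p(\mu'')p(\psi\gamma))$ admissible vectors, and the number of $\mu'$ is
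\[
\lesssim\sum_{\mu''\in\mathcal U}p(\mu'')\cdot\sum_{\psi\in\mathcal V}p(\psi\gamma).
\]

Now consider the multicurves $\tau^n\mu''$ with $0\leq n_c\leq1/i(\mu'',c)$, where again $n_c=0$ if $i(\mu'',c)=0$. They satisfy $h\lesssim1$, because
\[
i(\tau^n\mu'',\xi)\leq i(\mu'',\xi)+\sum_c|n_c|\,i(\mu'',c)\,i(\xi,c).
\]
They are distinct, by Lemma \ref{lem:twist} applied to high powers of $\tau^{n-n'}$, and there are $\gtrsim p(\mu'')$ of them. So the first sum is $\lesssim$ the number of elements of $\Map\cdot\mu$ with $h\lesssim1$ and $i(\cdot,c)<\eps$ for some $c\in P$. In the same way the second sum is $\lesssim\#\{\psi\in\Map\mid h(\psi\gamma)\lesssim1\}$, which is $O(\vol(\gamma))$ by Proposition \ref{prop:quot}(2).

Multiplying by $[\Stab(\mu):G]$, we are left with counting the $\phi\in\Map/G$ such that $h(\phi\mu)\lesssim1$ and $i(\phi\mu,c)<\eps$, for a fixed curve $c$. For these, $\pi\phi\mu$ lies in a bounded part of the slab $\{|\omega(c,\cdot)|<\eps\}$. The indicator of that set has a majorant with bounded support, integral $O(\eps)$ and Lipschitz norm $O(1/\eps)$. Proposition \ref{prop:core} with $w=1$ completes the proof.
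\end{proof}

\subsection{The uniform count}

\begin{propo}\label{prop:double}
There is $\kappa_4\in(0,1)$ with the following property. Let $\mu,\gamma$ be multicurves with $\|\mu\|\|\gamma\|\leq1$, where $\gamma$ fills, and let $w$ be a weight which is right invariant under $G$. Then
\[
\Big|\sum_{\phi\in\Map/G,\ i(\phi\mu,\gamma)\leq1}w(\phi)-\bar w\,\frac{\vol(\mu)\vol(\gamma)}\Fb\Big|\lesssim(\|\mu\|\|\gamma\|)^{\kappa_4}\vol(\mu)\vol(\gamma).
\]
\end{propo}

\begin{proof}
Replacing $(\mu,\gamma)$ by $(t\mu,\gamma/t)$, we may assume that $\|\mu\|=\|\gamma\|=\delta$. We may also assume that $\delta$ is small, since the remaining case follows by enlarging the range of summation. Let $K$ be a small power of $1/\delta$, and let $W,\Theta$ be as in Lemma \ref{lem:cutoff}.

Let $\varphi$ be a $K$-Lipschitz function on $[0,\infty)$ lying between the indicators of $[0,1-1/K]$ and $[0,1+1/K]$. Then
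\[
\sum_{\phi\in\Map/G}w(\phi)\,\Theta(\phi\mu\cup\gamma)\,\varphi(i(\phi\mu,\gamma))
=\sum_{\psi\in\Map}\ \sum_{\phi\in\Map/G}w(\psi^{-1}\phi)\,f_\psi(\phi\mu),
\]
where $f_\psi(\nu)=W(\nu\cup\psi\gamma)\,\varphi(i(\nu,\psi\gamma))$. This function vanishes unless $h(\psi\gamma)\leq2K$, which happens for $O(K^d\vol(\gamma))$ classes $\psi$. For these we have $\ell(\psi\gamma)\lesssim K$ by Proposition \ref{prop:linear}(3). So $f_\psi$ is $K^{O(1)}$-Lipschitz and supported in $\{h\leq2K\}$.

Replace $\phi\mu$ by $\pi\phi\mu$, using Propositions \ref{prop:linear}(2) and \ref{prop:quot}(2), and apply Proposition \ref{prop:core}. The inner sum equals
\[
\bar w\,\frac{\vol(\mu)}\Fb\int_Vf_\psi+O\big(K^{O(1)}\delta^{\kappa_3}\vol(\mu)\big).
\]
By Proposition \ref{prop:quot}(1) applied to $\gamma$,
\[
\sum_\psi\int_Vf_\psi=\int_V\Theta(\eta\cup\gamma)\,\varphi(i(\eta,\gamma))\,d\eta=\vol(\gamma)\big(1+O(K^{-1}+K^{-\kappa_2})\big).
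\]

Taking $\varphi\leq\mathbf 1_{[0,1]}$ gives the lower bound. Taking $\varphi\geq\mathbf 1_{[0,1]}$ gives the upper bound, apart from the $\phi$ with $i(\phi\mu,\gamma)\leq1$ and $\Theta(\phi\mu\cup\gamma)<1$. By Lemma \ref{lem:bers}(1), these have $\sys(\phi\mu\cup\gamma)<\eps$, where $1/\eps$ is a small fixed power of $K$. Lemma \ref{lem:thin} bounds their number.
\end{proof}

\begin{theo}\label{Count}
Let $\theta,\Gamma,\alpha_0$ be as in Theorem \ref{Main}. Let $\beta\in\CC(D\Sigma)$ be such that $F=\frac12i(\,\widehat\cdot\,,\beta)$ is positive on $\ML(\Sigma)\setminus0$. Then \eqref{eq:count} holds for all $L\geq\|\alpha_0\|\ell(\beta)$, with $C,\kappa>0$ depending only on $\Sigma$ and $\theta$.
\end{theo}

\begin{proof}
Put $L_0=\|\alpha_0\|\ell(\beta)$. By monotonicity of the count, we may assume that $L/L_0$ is large. Choose weighted closed geodesics $\beta_k\to\beta$ and let $\gamma_k=\overline{\beta_k^\flat}$. By Lemma \ref{lem:close}, $i(\gamma_k,\cdot)\to F$ locally uniformly on $V$. So for large $k$ the multicurve $\gamma_k$ fills and has $\|\gamma_k\|\lesssim\ell(\beta)$, and $\vol(\gamma_k)\to\Fm(\{F\leq1\})$.

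For $\alpha\in\Map\cdot\alpha_0$ and large $k$, Lemma \ref{lem:close} also gives
\[
|F(\alpha)-i(\bar\alpha,\gamma_k)|\leq\dist(\beta_k,\beta)\,\ell(\bar\alpha)+O(L_0).
\]
Since $F$ is positive on $V\setminus0$ and $\dist(\alpha,\pi\bar\alpha)\lesssim\|\alpha_0\|$, we have $\ell(\bar\alpha)\leq C_\beta(F(\alpha)+\|\alpha_0\|)$ for a constant $C_\beta$. Hence there are $\eps_k\to0$ such that, on the whole orbit,
\[
|F(\alpha)-i(\bar\alpha,\gamma_k)|\leq\eps_kF(\alpha)+O(L_0),
\]
with an implied constant independent of $\beta$.

The set $\{F(\alpha)\leq L\}$ therefore lies between the sets $\{i(\bar\alpha,\gamma_k)\leq L^\pm\}$, where $L^\pm=(1\pm\eps_k)L\pm O(L_0)$. Apply Proposition \ref{prop:double} to $\mu=\bar\alpha_0/L^\pm$ and $\gamma_k$, with the weight \eqref{eq:w}, and multiply by $\sqrt j/[\Stab(\alpha_0):G]$. These two sets contain
\[
(L^\pm)^d\vol(\gamma_k)\Big(\Fc^\Gamma(\alpha_0)+O\big(\sqrt j\,\Fc(\alpha_0)(L_0/L)^{\kappa_4}\big)\Big)
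\]
elements of $\Gamma\cdot\alpha_0$. Letting $k\to\infty$ and using $\Fc^\Gamma(\alpha_0)\leq\Fc(\alpha_0)$, we obtain \eqref{eq:count}.
\end{proof}

\end{document}
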